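\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On rapid expansion and rapid decay\\ for length functions on discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sapir asked whether his rapid expansion property is equivalent to property RD.
We show that for groups equipped with a length function the answer is no.
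There is an explicit proper length function on the free group $\F_2$ which
has the Banach rapid decay property $\RD_p$ for every $1<p<2$, hence rapid
expansion, but not RD. A second one has rapid expansion, but $\RD_p$ for no
$p>1$. The main tool is an $\ell^p$-inequality of Haagerup type whose constant
involves neither the length of the words nor the size of the support.
Our examples are not word lengths, and in that case Sapir's problem remains
open. For word lengths we show that RD may be tested on characteristic functions.
\end{abstract}

\section{Introduction}

Let $f$ be a function on $\Z$ supported in $[-r,r]$. By the Cauchy-Schwarz
inequality, convolution by $f$ has norm at most $(2r+1)^{1/2}\|f\|_2$ on
$\ell^2(\Z)$. U.\ Haagerup \cite{Haa} discovered that a polynomial bound of this
kind also holds on free groups, in spite of their exponential growth.
Following P.\ Jolissaint \cite{Jol}, a countable group $G$ is said to have
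property RD w.r.t.\ a length function $L$ if there is a polynomial $P$ such that
\begin{equation}\label{eq:RD}
\|f*\xi\|_2\le P(r)\,\|f\|_2\,\|\xi\|_2
\end{equation}
whenever $f$ is supported in the ball $B_L(r)=\{g\in G \mid L(g)\le r\}$.
This property plays a central role in V.\ Lafforgue's work on the Baum-Connes
conjecture \cite{Laf}. We refer to \cite{Cha, Sap} for surveys.

\medskip
Two consequences of RD have been studied in their own right. The first is
combinatorial. Inserting characteristic functions in \eqref{eq:RD},
M.\ Sapir \cite[Section 4]{Sap} showed that RD implies the
\emph{rapid expansion property} (RE): for some polynomial $P$,
$$|SX|\ge \frac{|S|\,|X|}{P(r)}\qquad
\text{for all finite sets } S\subseteq B_L(r),\ X\subseteq G .$$
This property accounts for the classical obstruction to RD, namely amenable
subgroups of superpolynomial growth. It has recently been applied to the growth
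of approximate groups by M.\ Saks and G.\ Yehuda \cite{SY}.

The second is the Banach version $\RD_p$ of B.\ Liao and G.\ Yu \cite{LY},
obtained by replacing all three norms in \eqref{eq:RD} by $\ell^p$-norms.
It was introduced for the $K$-theory of $L^p$-operator algebras. For $1<p<2$,
one has
\begin{equation}\label{eq:chain}
\RD\ \Longrightarrow\ \RD_p\ \Longrightarrow\ \mathrm{RE}
\end{equation}
(see Section 2). We consider the following two questions.

\smallskip
i) Is RE equivalent to RD? This is \cite[Problem 4.4]{Sap}. More generally,
can either implication in \eqref{eq:chain} be reversed?

\smallskip
ii) Does the special case of \eqref{eq:RD} from which RE is derived, that of
characteristic functions, already imply RD?

\medskip
Our main result answers i) in the negative for the pair $(G,L)$, even when RE
is strengthened to $\RD_p$ for all $p<2$.

\begin{theorem}\label{I1}
There is a proper length function $L$ on $\F_2$ with the following properties.
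\begin{itemize}
\item[1)] For each $1<p<2$ there is a constant $C_p$ such that
$$\|f*\xi\|_p\le C_p\,(2r+3)^{2-2/p}\,\|f\|_p\,\|\xi\|_p$$
whenever $\supp(f)\subseteq B_L(r)$ and $\xi\in\ell^p(\F_2)$.
\item[2)] $\F_2$ has RE w.r.t.\ $L$, with a quadratic polynomial.
\item[3)] $\F_2$ does not have RD w.r.t.\ $L$. In fact, \eqref{eq:RD} fails
for characteristic functions.
\end{itemize}
Moreover, given any function $\omega$ with $\omega(r)\to\infty$, one may arrange
that $|B_L(r)|\le\exp(r^{\omega(r)})$ for all large $r$.
\end{theorem}

Such a length function is easy to describe. Read a reduced word $g$ from left
to right and record its exponent sum as it evolves. This gives a walk on $\Z$.
Let $\sigma(g)$ be its end point and $n(g)$ the largest number of times it
crosses one and the same edge. Then 1), 2) and 3) hold for
$$L(g)=n(g)+|\sigma(g)|+\log(1+|g|).$$

The second implication in \eqref{eq:chain} is strict too.

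\begin{theorem}\label{I2}
There is a proper length function on $\F_2$ w.r.t.\ which RE holds, while
$\RD_p$ fails for every $1<p<\infty$.
\end{theorem}

The scope of these results should be made clear. They concern RE and RD as
properties of a group with a given length function, which is the framework of
\cite{Sap}. The group $\F_2$ does have RD w.r.t.\ its word length. We do
\emph{not} decide whether a finitely generated group having RE w.r.t.\ a word
length must have RD. For word lengths, we can only answer question ii), and
here the answer is positive.

\begin{theorem}\label{I3}
Assume that $\log|B_L(r)|$ is bounded by a polynomial in $r$, as is the case
for the word length of a finitely generated group. Then $G$ has RD w.r.t.\ $L$
if and only if \eqref{eq:RD} holds, with some polynomial, for characteristic
functions of finite sets.
\end{theorem}

Most of the work goes into part 1) of Theorem \ref{I1}. A ball $B_L(r)$ contains
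words of superpolynomial length, so Haagerup's inequality and the product set
estimates of \cite{SY}, which are expressed in terms of word length, do not help.
In Section 3 we prove that, for $p<2$ and for functions supported in a subgroup
$H$ of a free group, word length may be replaced by the largest number of
prefixes of a word lying in a single coset of $H$ (Theorem \ref{main}). This is
false for $p=2$. Theorem \ref{I1} is deduced in Section 4, and Theorems
\ref{I2} and \ref{I3} are proved in Section 5.

\medskip
That convolution on trees behaves better for $p<2$ than for $p=2$ is well known
from the Kunze-Stein phenomenon \cite{Neb} and from the study of radial
convolutors \cite{Pyt}. Product set estimates in free groups which do not depend
on word length go back to A.\ Razborov \cite{Raz} and S.\ Safin \cite{Saf}, and
Lemma \ref{letters} follows their idea of removing cancellation before counting
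overlaps. The decomposition into heavy paths is borrowed from D.\ Sleator and
R.\ Tarjan \cite{ST}. Finally, the growth of order $R^{1/2}$ which we use to
disprove RD is the one occurring in the strong Haagerup inequality of T.\ Kemp
and R.\ Speicher \cite{KS} for positive words of length $R$.

\section{Preliminaries}

In what follows, $G$ is a countable group with identity $e$, and $\K(G)$ is the
space of finitely supported complex functions on $G$. We write $\chi_S$ for the
characteristic function of a set $S$, and set
$$(f*\xi)(y)=\sum_{s\in G}f(s)\,\xi(s^{-1}y),\qquad
\check f(s)=f(s^{-1}).$$
The exponent conjugate to $p$ is denoted by $p'$.

\subsection{On length functions and decay properties}

A \emph{length function} on $G$ is a map $L:G\to[0,\infty)$ which vanishes at
$e$, is invariant under inversion and is subadditive. It is \emph{proper} if
all the balls $B_L(r)$ are finite. A sum of length functions is a length
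function. If $\psi:[0,\infty)\to[0,\infty)$ is concave and nondecreasing with
$\psi(0)=0$, then $\psi$ is subadditive, so $\psi\circ L$ is a length function
whenever $L$ is.

\begin{definition}
Let $L$ be a length function on $G$ and let $1<p<\infty$.

We say that $G$ has \emph{property $\RD_p$ w.r.t.\ $L$} if there is a polynomial
$P$ such that $\|f*\xi\|_p\le P(r)\|f\|_p\|\xi\|_p$ for all $r\ge0$, all
$f\in\K(G)$ supported in $B_L(r)$ and all $\xi\in\ell^p(G)$. Property RD is
$\RD_2$.

We say that $G$ has \emph{property RE w.r.t.\ $L$} if there is a polynomial $P$
such that $|S|\,|X|\le P(r)\,|SX|$ for all $r\ge0$ and all finite sets
$S\subseteq B_L(r)$ and $X\subseteq G$.
\end{definition}

By a result of Lafforgue presented in \cite[Section 4]{LY}, $\RD_q$ implies
$\RD_p$ when $1<p<q$. This gives the first implication in \eqref{eq:chain},
which our proofs do not use. The second one is Sapir's argument, with
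H\"older's inequality in place of the Cauchy-Schwarz inequality.

\begin{lemma}\label{holder}
Let $S,X\subseteq G$ be finite and nonempty, and assume that
$\|\chi_S*\chi_X\|_p\le A\,\|\chi_S\|_p\|\chi_X\|_p$. Then
$|S|\,|X|\le A^{p'}|SX|$.
\end{lemma}

\begin{proof}
The support of $\chi_S*\chi_X$ is $SX$. Hence
$$|S|\,|X|=\|\chi_S*\chi_X\|_1\le|SX|^{1/p'}\|\chi_S*\chi_X\|_p
\le A\,|SX|^{1/p'}(|S|\,|X|)^{1/p},$$
and the assertion follows by rearranging.
\end{proof}

\subsection{On free groups and trees}

Let $F$ be a free group with a fixed basis, and let $|g|$ be the word length of
$g\in F$. We identify $F$ with the vertex set of its Cayley tree, on which $F$
acts by left multiplication. The geodesic between $x$ and $y$, as well as its
set of vertices, is denoted by $[x,y]$. Haagerup's theorem \cite{Haa} says that
$\F_2$ has RD w.r.t.\ $|\cdot|$.

We regard $e$ as the root of the tree. The \emph{shadow} of a vertex $q$ is
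$$\Sh(q)=\{x\in F\mid q\in[e,x]\},$$
and the \emph{children} of $q$ are its neighbours in $\Sh(q)$. We write
$s\wedge x$ for the longest common prefix of $s$ and $x$. Thus
$[s,x]=[s,s\wedge x]\cup[s\wedge x,x]$.

\begin{definition}
Let $H$ be a subgroup of $F$. The \emph{multiplicity} of $s\in H$ is
$$m_H(s)=\max_{g\in F}\,\big|\,[e,s]\cap Hg\,\big| .$$
\end{definition}

As $[e,s^{-1}]=s^{-1}[e,s]$ and $s\in H$, we have $m_H(s^{-1})=m_H(s)$.

\section{Convolution on $\ell^p$ and multiplicity}

In this section $H$ is a subgroup of a free group $F$, and $1<p<2$.

\begin{theorem}\label{main}
Let $f\in\K(F)$ be supported in $\{s\in H\mid m_H(s)\le m\}$. Then
$$\|f*\xi\|_p\le C_p\,m^{1/p'}\,\|f\|_p\,\|\xi\|_p,\qquad \xi\in\ell^p(F),$$
where
$$C_p=\frac{2^{1/p'}}{1-2^{1-2/p}}\Big(\frac{8}{2-p}\Big)^{1/p}.$$
\end{theorem}

We first fix some notation. The hypothesis is invariant under
$f\mapsto\check f$, so it is enough to estimate
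$$(\check f*\xi)(y)=\sum_{s}f(s)\,\xi(sy).$$
We may assume that $f$ and $\xi$ are nonnegative and finitely supported, and that
$\|f\|_p=\|\xi\|_p=1$. Then $\mu=f^p$ and $\nu=\xi^p$ are probability measures
on $F$. Set $S=\supp(f)$, and let $\T=\bigcup_{s\in S}[e,s]$. This is a finite
rooted tree. Its \emph{leaves}, that is, its vertices with no child in $\T$,
belong to $S$.

For each vertex $q$ of $\T$ which is not a leaf, select one child $c$ of $q$ in
$\T$ for which $\mu(\Sh(c))$ is maximal, and call the edge from $q$ to $c$
\emph{heavy}. The other edges of $\T$ are called \emph{light}. Deleting the light
edges partitions the vertices of $\T$ into \emph{heavy paths}. Each heavy path
$Q$ runs away from the root, from its first vertex $q_Q$ to a leaf, and may
consist of a single vertex. In particular, $Q\subseteq[e,s]$ for some $s\in S$, so
\begin{equation}\label{eq:Q}
|Q\cap Hg|\le m\qquad\text{for all } g\in F.
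\end{equation}
The \emph{depth} of $Q$ is the number of light edges in $[e,q_Q]$. We set
$$\alpha_Q=\mu(\Sh(q_Q)),\qquad \beta_Q=\nu(\Sh(q_Q)).$$

\begin{lemma}\label{sum}
We have $\sum_Q\alpha_Q^{1/p}\beta_Q^{1/p}\le(1-2^{1-2/p})^{-1}$, the sum being
taken over all heavy paths.
\end{lemma}

\begin{proof}
If the edge from $q$ to its child $c$ is light, then $q$ has another child whose
shadow has at least the same $\mu$-measure. Hence
$\mu(\Sh(c))\le\frac12\mu(\Sh(q))$. It follows that $\alpha_Q\le2^{-d}$ when $Q$
has depth $d$.

If $Q\neq Q'$ and $q_{Q'}\in\Sh(q_Q)$, then the last edge of $[q_Q,q_{Q'}]$ is
light, so $Q'$ has larger depth than $Q$. Thus the shadows $\Sh(q_Q)$ of the
heavy paths of a given depth $d$ are pairwise disjoint. Summing over these paths
and using H\"older's inequality, we get
$$\sum\alpha_Q^{1/p}\beta_Q^{1/p}
\le2^{-d(1/p-1/p')}\sum\alpha_Q^{1/p'}\beta_Q^{1/p}\le2^{-d(2/p-1)} .$$
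As $p<2$, we may now sum over $d\ge0$.
\end{proof}

For $s\in S$ and $x\in F$, the vertex $s\wedge x$ lies in $\T$, hence on exactly
one heavy path. Setting
$$S_Q(y)=\{s\in S\mid s\wedge sy\in Q\},\qquad
U_Q(y)=\sum_{s\in S_Q(y)}f(s)\,\xi(sy),$$
we therefore have
\begin{equation}\label{eq:dec}
\check f*\xi=\sum_QU_Q .
\end{equation}

Fix a heavy path $Q$. For $x\in\Sh(q_Q)$, let $\pi(x)$ be the last vertex of
$[e,x]$ lying on $Q$. Suppose that $s\wedge x\in Q$. Then $s$ and $x$ belong to
$\Sh(q_Q)$, and we may set
$$J(s,x)=[\pi(s),\pi(x)]\subseteq Q .$$
Both $\pi(s)$ and $\pi(x)$ lie in $\Sh(s\wedge x)$. The one which is closer to the
root is a common prefix of $s$ and $x$, so it equals $s\wedge x$. Consequently,
$J(s,x)\subseteq[s,x]$.

The next lemma is the only place where the bound on the multiplicity is used.

\begin{lemma}\label{overlap}
Let $y\in F$ and $q\in Q$. There are at most $2m$ elements $s\in S_Q(y)$ such that
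$q\in J(s,sy)$.
\end{lemma}

\begin{proof}
Let $E$ be the set of these elements, which we may assume to be nonempty. Let
$e=y_0,y_1,\dots,y_l=y$ be the successive vertices of $[e,y]$. Then
$sy_0,\dots,sy_l$ are the successive vertices of $[s,sy]$. For $s\in E$, define
indices $k(s)$ and $i(s)$ by
$$sy_{k(s)}=s\wedge sy,\qquad sy_{i(s)}=q .$$
Let $k$ be the maximum of $k(s)$ over $E$, attained at $s_0$ say. The vertices
$s_0y_0,\dots,s_0y_k$ lie on $[e,s_0]$, and $s_0\in H$. Therefore each coset $Hg$
contains at most $m$ of the vertices $y_0,\dots,y_k$.

Consider first those $s\in E$ for which $i(s)\le k$. The vertex $y_{i(s)}=s^{-1}q$
lies in $Hq$ and determines $s$. So there are at most $m$ such elements.

If instead $i(s)>k$, then $k(s)\le k<i(s)$. Hence $sy_k$ lies between
$s\wedge sy$ and $q$, which both belong to $Q$. Thus $sy_k\in Q\cap Hy_k$. As
$sy_k$ determines $s$, there are at most $m$ such elements by \eqref{eq:Q}.
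\end{proof}

\begin{lemma}\label{onepath}
We have $\displaystyle\|U_Q\|_p^p\le\frac{8}{2-p}\,(2m)^{p-1}\,\alpha_Q\,\beta_Q$.
\end{lemma}

\begin{proof}
Note that $\alpha_Q>0$. If $\beta_Q=0$, then $U_Q=0$, so we assume that
$\beta_Q>0$. Restrict $\mu/\alpha_Q$ and $\nu/\beta_Q$ to $\Sh(q_Q)$, and let
$\mu_Q$ and $\nu_Q$ be their images under $\pi$. These are probability measures
on $Q$, and so is $\kappa=\frac12(\mu_Q+\nu_Q)$.

For $s\in S_Q(y)$, set $w(s,y)=\kappa(J(s,sy))$. This number is positive, because
$\mu_Q(\pi(s))>0$. By Lemma \ref{overlap},
$$\sum_{s\in S_Q(y)}w(s,y)
=\sum_{q\in Q}\kappa(q)\,\big|\{s\in S_Q(y)\mid q\in J(s,sy)\}\big|\le2m .$$
H\"older's inequality gives
$$U_Q(y)^p\le(2m)^{p-1}\sum_{s\in S_Q(y)}\mu(s)\,\nu(sy)\,w(s,y)^{1-p}.$$
We sum over $y$, substitute $x=sy$, and group the pairs $(s,x)$ according to
$u=\pi(s)$ and $v=\pi(x)$. With $u$ and $v$ ranging over the support of $\kappa$,
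this yields
\begin{align*}
\|U_Q\|_p^p&\le(2m)^{p-1}\alpha_Q\beta_Q
\sum_{u,v}\mu_Q(u)\,\nu_Q(v)\,\kappa([u,v])^{1-p}\\
&\le4\,(2m)^{p-1}\alpha_Q\beta_Q
\sum_{u,v}\kappa(u)\,\kappa(v)\,\kappa([u,v])^{1-p}.
\end{align*}
Partition the unit interval into intervals $I_u$ of length $\kappa(u)$, arranged
in the order of the vertices of $Q$. If $t\in I_u$ and $t'\in I_v$, then
$|t-t'|\le\kappa([u,v])$. Since $-1<1-p<0$, the last sum is at most
$$\int_0^1\!\!\int_0^1|t-t'|^{1-p}\,dt\,dt'=\frac{2}{(2-p)(3-p)}\le\frac2{2-p},$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:dec}, Lemma \ref{onepath} and Lemma \ref{sum},
$$\|\check f*\xi\|_p\le\sum_Q\|U_Q\|_p
\le(2m)^{1/p'}\Big(\frac8{2-p}\Big)^{1/p}\sum_Q\alpha_Q^{1/p}\beta_Q^{1/p}
\le C_p\,m^{1/p'},$$
as desired.
\end{proof}

\begin{remark}
The exponent $1/p'$ cannot be lowered, as one sees by taking $F=H=\Z$ and
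$f=\chi_{\{0,\dots,m-1\}}$. Lemma \ref{energy} below shows that for $p=2$ there is
no bound in terms of $m$ alone.
\end{remark}

\section{Banach rapid decay without rapid decay}

Let $a,b$ be the generators of $\F_2$, and let $\sigma:\F_2\to\Z$ be the
homomorphism with $\sigma(a)=\sigma(b)=1$. Call $\sigma(x)$ the \emph{level} of the
vertex $x$. Every edge of the Cayley tree joins two consecutive levels. For
$g\in\F_2$, set
$$n(g)=\max_{j\in\Z}\,
\big|\{\text{edges of }[e,g]\text{ joining the levels } j \text{ and } j+1\}\big| .$$
A left translation shifts all levels by the same amount. Since
$[e,g^{-1}]=g^{-1}[e,g]$, and since every edge of $[e,gh]$ is an edge of $[e,g]$ or
of $g[e,h]$, it follows that $n$ is a length function.

\begin{definition}
Let $\psi:[0,\infty)\to[0,\infty)$ be concave, nondecreasing and unbounded, with
$\psi(0)=0$. We set
$$L_\psi(g)=n(g)+|\sigma(g)|+\psi(|g|),\qquad g\in\F_2 .$$
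\end{definition}

This is a length function, and it is proper because $\psi$ is unbounded.

\begin{proposition}\label{RDp}
Let $1<p<2$ and let $f$ be supported in $B_{L_\psi}(r)$. Then
$$\|f*\xi\|_p\le C_p\,(2r+3)^{2/p'}\,\|f\|_p\,\|\xi\|_p,\qquad\xi\in\ell^p(\F_2).$$
\end{proposition}

\begin{proof}
Let $H=\ker\sigma$, so that the cosets of $H$ are the levels. Let $h\in H$. Each
vertex of $[e,h]$ other than $e$ is the terminal vertex of an edge of $[e,h]$. If
this vertex has level $j$, then the edge joins level $j$ to level $j-1$ or $j+1$.
Hence $m_H(h)\le2n(h)+1$.

Now let $g\in B_{L_\psi}(r)$ and $k=\sigma(g)$. Then $|k|\le r$, and $h=ga^{-k}\in H$
satisfies $n(h)\le n(g)+1\le r+1$, so that $m_H(h)\le2r+3$. We may therefore write
$$f=\sum_{|k|\le r}f_k*\chi_{\{a^k\}},\qquad\sum_k\|f_k\|_p^p=\|f\|_p^p,$$
where each $f_k$ satisfies the hypothesis of Theorem \ref{main} with $m=2r+3$. Thus
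$$\|f*\xi\|_p\le C_p\,(2r+3)^{1/p'}\|\xi\|_p\sum_{|k|\le r}\|f_k\|_p ,$$
and the last sum is at most $(2r+1)^{1/p'}\|f\|_p$.
\end{proof}

For $R\in\N$, let $W_R$ be the set of the $2^R$ words of length $R$ in the letters
$a$ and $b$ (without inverses), and set $S_R=W_R\,a^{-R}$. Each $s\in S_R$ satisfies
$n(s)\le2$, $\sigma(s)=0$ and $|s|\le2R$. Hence
\begin{equation}\label{eq:SR}
S_R\subseteq B_{L_\psi}\big(2+\psi(2R)\big).
\end{equation}

\begin{lemma}\label{energy}
We have $\|\chi_{S_R}*\chi_{S_R^{-1}}\|_2^2=(1+R/2)\,|S_R|^2$.
\end{lemma}

\begin{proof}
The function $\chi_{S_R}*\chi_{S_R^{-1}}=\chi_{W_R}*\chi_{W_R^{-1}}$ counts the
representations of an element as $w_1w_2^{-1}$ with $w_1,w_2\in W_R$. The identity
has $2^R$ of them. If $w_1\neq w_2$, cancelling their longest common suffix leaves a
reduced word $u_1u_2^{-1}$, where $u_1,u_2\in W_j$ end in different letters and
$1\le j\le R$. For given $j$ there are $2^{2j-1}$ such words, and each has $2^{R-j}$
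representations. The sum of the squares is therefore
$4^R+\sum_{j=1}^R2^{2j-1}4^{R-j}=4^R(1+R/2)$.
\end{proof}

\begin{proposition}\label{criterion}
The following conditions are equivalent.
\begin{itemize}
\item[1)] $\F_2$ has RD w.r.t.\ $L_\psi$.
\item[2)] For some polynomial $P$, inequality \eqref{eq:RD} holds w.r.t.\ $L_\psi$
whenever $f$ and $\xi$ are characteristic functions of finite sets.
\item[3)] There is $\varepsilon>0$ such that $\psi(t)\ge t^\varepsilon$ for all large $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly 1) implies 2). If 2) holds, then \eqref{eq:SR} and Lemma \ref{energy} give
$P(2+\psi(2R))^2\ge R/2$ for all $R\in\N$. As $\psi$ is nondecreasing, 3) follows.
If 3) holds, then there is a constant $c$ such that $|g|\le c+r^{1/\varepsilon}$ for all
$g\in B_{L_\psi}(r)$, and 1) follows from Haagerup's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I1}]
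Take $L=L_\psi$, where $\psi$ does not satisfy condition 3) of Proposition
\ref{criterion}, for instance $\psi(t)=\log(1+t)$. Assertion 1) is Proposition
\ref{RDp}. Together with Lemma \ref{holder}, used with $p=3/2$, it gives
$$|S|\,|X|\le C_{3/2}^{\,3}\,(2r+3)^2\,|SX|$$
for all finite $S\subseteq B_L(r)$ and $X\subseteq\F_2$, which is 2). Assertion 3)
follows from Proposition \ref{criterion}.

It remains to choose $\psi$ when $\omega$ is given. For $k\ge1$, pick $R_k\ge k$ such
that $\omega(r)\ge k+2$ for $r\ge R_k$, and set
$$\varphi(r)=\sum_{k=1}^\infty\Big(\frac r{2R_k}\Big)^k .$$
This is a convex increasing bijection of $[0,\infty)$, so $\psi=\varphi^{-1}$ is
admissible. We have $\psi(t)\le2R_k\,t^{1/k}$ for every $k$, so condition 3) of
Proposition \ref{criterion} fails.

Let $r\ge\max(R_1,2)$. The $k$-th term of the series is at most $2^{-k}$ if $R_k>r$,
and at most $2^{-k}r^{\omega(r)-2}$ otherwise. Hence $\varphi(r)\le r^{\omega(r)-2}$.
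As $|g|\le\varphi(r)$ on $B_L(r)$, we obtain
$|B_L(r)|\le2\cdot3^{\varphi(r)}\le\exp(r^{\omega(r)})$.
\end{proof}

\begin{remark}
Applying Proposition \ref{RDp} to $f$ and to $\check f$, and using duality and the
Riesz-Thorin theorem, one gets the inequality of Kunze-Stein type
$$\|f*\xi\|_2\le C_p\,(2r+3)\,\|f\|_p\,\|\xi\|_2,\qquad1<p<2,$$
for $f$ supported in $B_{L_\psi}(r)$. Here the degree does not depend on $p$. Yet,
when $\psi(t)=\log(1+t)$, it follows from \eqref{eq:SR} and Lemma \ref{energy} that
the best constant for $p=2$ is at least a positive multiple of $\exp(r/2)$. So these
inequalities do not even imply a subexponential version of \eqref{eq:RD}.
\end{remark}

\section{Product sets and characteristic functions}

We first prove Theorem \ref{I2}. The idea is to bound the number of occurrences of
each letter, instead of the number of visits to each coset. This is enough to control
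product sets, but not convolution on $\ell^p$.

\begin{lemma}\label{letters}
Let $F$ be a free group with a given basis, and let $S,X\subseteq F$ be finite. Assume
that each basis element occurs at most $m$ times, with either sign, in each reduced word
belonging to $S$. Then
$$|S|\,|X|\le4(4m+1)\,|SX| .$$
\end{lemma}

\begin{proof}
We may assume that $S$ and $X$ are nonempty. By taking inverses, it suffices to prove
the bound with $XS$ in place of $SX$.

Among the vertices whose shadow contains more than half of $S$, let $c$ be one farthest
from $e$. Then $c$ is a prefix of an element of $S$, and each component of the complement
of $c$ in the tree contains at most half of $S$. Replace $S$ by $c^{-1}S$ and $X$ by $Xc$.
This does not change $XS$. Now each basis element occurs at most $2m$ times in each word
of $S$, and at most half of these words begin with any given signed letter. Hence the set
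$$\Omega=\{(x,s)\in X\times S\mid|xs|=|x|+|s|\}$$
has at least $|X|\,|S|/2$ elements.

Let $N$ be the number of pairs $((x,s),(x',s'))\in\Omega^2$ with $xs=x's'$. Those with
$|x|=|x'|$ are diagonal, so there are at most $|X|\,|S|$ of them. If $|x|<|x'|$, then
$x'=xw$ and $s=ws'$ without cancellation, where $w$ is a nonempty prefix of $s$ ending in
the last letter of $x'$. Given $x'$ and $s$, there are at most $2m$ choices for $w$, and $w$
determines $x$ and $s'$. The case $|x|>|x'|$ is symmetric. Thus $N\le(4m+1)|X|\,|S|$.
By the Cauchy-Schwarz inequality, $|XS|\ge|\Omega|^2/N$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{I2}]
Let $\theta:\F_2\to\Z$ be the homomorphism with $\theta(a)=0$ and $\theta(b)=1$. Its kernel
$H$ is freely generated by the elements $x_i=b^iab^{-i}$, $i\in\Z$. Let $n'(g)$ be the
maximum, over $i\in\Z$, of the number of edges $\{x,xa\}$ of $[e,g]$ with $\theta(x)=i$.
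As in Section 4, $n'$ is a length function, and
$$L'(g)=n'(g)+|\theta(g)|+\log(1+|g|)$$
is a proper length function. When a reduced word in the $x_i$ is rewritten in terms of $a$
and $b$, no letter $a^{\pm1}$ is cancelled. So for $h\in H$, the number $n'(h)$ is the
largest number of occurrences, with either sign, of a single $x_i$ in $h$.

\smallskip
We first check RE. Let $S\subseteq B_{L'}(r)$ and let $X\subseteq\F_2$ be finite. There are
an integer $k$ and a set $S_0\subseteq H$ such that $S_0b^k\subseteq S$ and
$|S_0|\ge|S|/(2r+1)$. Since $n'(b^k)=0$, we have $n'\le r$ on $S_0$. Split $b^kX$ along the
cosets $Hg$. After a right translation, Lemma \ref{letters} applies in $H$ to $S_0$ and each
piece, and the products of $S_0$ with different pieces are disjoint. Hence
$$|SX|\ge|S_0\,b^kX|\ge\frac{|S|\,|X|}{4(4r+1)(2r+1)} .$$

Next, let $1<p<\infty$, $R\in\N$ and $M=(R+1)^2$. Let $V_j$ be the set of products of $j$
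distinct elements of $\{x_1,\dots,x_M\}$, taken in any order, and set
$$f_j=M^{-j/p}\chi_{V_j},\qquad f=f_1+\dots+f_R .$$
The $f_j$ have disjoint supports, and
$\|f_j\|_p^p=\prod_{i<j}(1-i/M)$ lies between $\frac12$ and $1$ for $1\le j\le R+1$.
Moreover $f_i*f_j\ge f_{i+j}$, because $V_{i+j}\subseteq V_iV_j$. It follows that
$\|f\|_p^p\le R$ and $f*f\ge\sum_{k=1}^Rk\,f_{k+1}$, whence
$$\frac{\|f*f\|_p^p}{\|f\|_p^{2p}}\ge\frac1{2R^2}\sum_{k=1}^Rk^p\ge\frac{R^{p-1}}{2(p+1)} .$$
On the support of $f$ we have $n'=1$, $\theta=0$ and $|g|\le R(2M+1)$, so this support lies
in a ball of radius $O(\log R)$ for $L'$. Letting $R\to\infty$ shows that $\RD_p$ fails.
\end{proof}

We now turn to Theorem \ref{I3}, which we restate in a somewhat stronger form. Its proof
combines two standard devices, the decomposition into level sets and the computation of an
operator norm from moments. We let $\lambda$ denote the left regular representation, and
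$\tau$ the canonical trace on the group von Neumann algebra.

\begin{theorem}\label{sets}
Let $L$ be a length function on $G$ such that $\log|B_L(r)|$ is bounded by a polynomial in
$r$. The following conditions are equivalent.
\begin{itemize}
\item[1)] $G$ has RD w.r.t.\ $L$.
\item[2)] There is a polynomial $P$ such that $\|\chi_S*\chi_X\|_2^2\le P(r)|S|\,|X|$ for
all $S\subseteq B_L(r)$ and all finite $X\subseteq G$.
\item[3)] There is a polynomial $P$ such that $\|\chi_S*\chi_{S^{-1}}\|_2^2\le P(r)|S|^2$
for all $S\subseteq B_L(r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Only the implication from 3) to 1) needs a proof. For real valued $h\in\K(G)$, set
$$\|h\|_{(4)}=\tau(|\lambda(h)|^4)^{1/4}=\|h*\check h\|_2^{1/2}=\|\check h*h\|_2^{1/2}.$$
This is the noncommutative $L^4$-norm of $\lambda(h)$, so it satisfies the triangle inequality.

Let $h\ge0$ be supported in $B_L(r)$. Let $t_1\ge\dots\ge t_N$ be its values on this ball,
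where $N=|B_L(r)|$, and put $t_{N+1}=0$. Then $h=\sum_k(t_k-t_{k+1})\chi_{A_k}$ for suitable
sets $A_k\subseteq B_L(r)$ with $|A_k|=k$. Using 3), summation by parts and
$\sqrt k-\sqrt{k-1}\le k^{-1/2}$, we get
$$\|h\|_{(4)}\le P(r)^{1/4}\sum_{k=1}^Nt_k\big(\sqrt k-\sqrt{k-1}\,\big)
\le P(r)^{1/4}(1+\log N)^{1/2}\,\|h\|_2 .$$
By the assumption on $L$, there are therefore $C,D\ge1$ such that
\begin{equation}\label{eq:square}
\|\check h*h\|_2\le Cr^D\|h\|_2^2
\end{equation}
for all $r\ge1$ and all $h\ge0$ supported in $B_L(r)$.

Now let $f$ be supported in $B_L(r)$, $r\ge1$. Set $h_0=|f|$ and $h_{j+1}=\check h_j*h_j$.
Then $h_j$ is nonnegative and supported in $B_L(2^jr)$. Iterating \eqref{eq:square} gives
$$\|h_k\|_2^{2^{-k}}\le\|f\|_2\prod_{j=0}^{k-1}\big(C\,(2^jr)^D\big)^{2^{-j-1}}
\le C\,(2r)^D\,\|f\|_2 .$$
For $k\ge1$ we have $\lambda(h_k)=|\lambda(h_0)|^{2^k}$. As $\tau$ is faithful, the left hand
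side converges to $\|\lambda(h_0)\|$ when $k\to\infty$. Since
$\|\lambda(f)\|\le\|\lambda(h_0)\|$, this proves 1).
\end{proof}

\begin{remark}
The balls of the length functions in Theorems \ref{I1} and \ref{I2} do not admit an
exponential bound. For $L$, this follows from \eqref{eq:SR}, and for $L'$ from the size of the
sets $V_R$. Hence these length functions are not induced by an embedding of $\F_2$ into a
finitely generated group, and we do not know whether RE implies RD for word lengths.
By Theorem \ref{sets}, this remaining case of Sapir's problem is purely combinatorial: it asks
whether RE forces the equation $s_1s_2^{-1}=s_3s_4^{-1}$ to have at most $P(r)|S|^2$ solutions
in every subset $S$ of the ball of radius $r$. Theorem \ref{I1} shows that a proof would have
to use more about the length function than RE, or even $\RD_p$ for all $p<2$, and that no
growth bound of the form $\exp(r^{\omega(r)})$ with $\omega(r)\to\infty$ would be enough.
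\end{remark}

\begin{thebibliography}{99}

\bibitem{Cha} I.\ Chatterji, \emph{Introduction to the Rapid Decay property},
arXiv:1604.06387.

\bibitem{Haa} U.\ Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the
metric approximation property}, Invent.\ Math.\ \textbf{50} (1979), 279--293.

\bibitem{Jol} P.\ Jolissaint, \emph{Rapidly decreasing functions in reduced $C^*$-algebras
of groups}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{317} (1990), 167--196.

\bibitem{KS} T.\ Kemp, R.\ Speicher, \emph{Strong Haagerup inequalities for free
$\mathcal R$-diagonal elements}, J.\ Funct.\ Anal.\ \textbf{251} (2007), 141--173.

\bibitem{Laf} V.\ Lafforgue, \emph{$K$-th\'eorie bivariante pour les alg\`ebres de Banach et
conjecture de Baum-Connes}, Invent.\ Math.\ \textbf{149} (2002), 1--95.

\bibitem{LY} B.\ Liao, G.\ Yu, \emph{$K$-theory of group Banach algebras and Banach
property RD}, arXiv:1708.01982.

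\bibitem{Neb} C.\ Nebbia, \emph{Groups of isometries of a tree and the Kunze-Stein
phenomenon}, Pacific J.\ Math.\ \textbf{133} (1988), 141--149.

\bibitem{Pyt} T.\ Pytlik, \emph{Radial convolutors on free groups}, Studia Math.\
\textbf{78} (1984), 179--183.

\bibitem{Raz} A.\ Razborov, \emph{A product theorem in free groups}, Ann.\ of Math.\
\textbf{179} (2014), 405--429.

\bibitem{Saf} S.\ Safin, \emph{Powers of sets in free groups}, Sb.\ Math.\ \textbf{202}
(2011), 1661--1666.

\bibitem{SY} M.\ Saks, G.\ Yehuda, \emph{Growth of approximate groups in hyperbolic groups},
arXiv:2606.13632.

\bibitem{Sap} M.\ Sapir, \emph{The Rapid Decay property and centroids in groups},
J.\ Topol.\ Anal.\ \textbf{7} (2015), 513--541; arXiv:1405.0757.

\bibitem{ST} D.\ Sleator, R.\ Tarjan, \emph{A data structure for dynamic trees},
J.\ Comput.\ System Sci.\ \textbf{26} (1983), 362--391.

\end{thebibliography}

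\end{document}
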